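\documentclass[twoside]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vk}{\varkappa}
\newcommand{\wt}{\widetilde}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The Mixed Charge Ensemble on the Line:\\
General Potentials and Arbitrary Fugacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the ensemble of Rider, Sinclair and Xu, particles of charge 1 and charge 2 interact on the line with fixed total charge. Its asymptotics have been known only for the harmonic potential. We determine the density of each species for a general potential with Lipschitz derivative and every fugacity tending to infinity, both pointwise and in total variation. We also prove the universality of the bulk correlations expected by Shum and Sinclair. The extreme cases give bulk universality for orthogonal and symplectic ensembles whose potential has only a H\"older continuous derivative, with no assumption on the shape of the support. For an arbitrary weight we prove a Lee--Yang theorem, from which limit laws for the populations follow.
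\end{abstract}

\section{Introduction}

Put $L$ particles of charge 1 at the points of $\xi_1=\{\alpha_1,\dots,\alpha_L\}\subset\R$ and $M$ particles of charge 2 at the points of $\xi_2=\{\beta_1,\dots,\beta_M\}\subset\R$. Let them repel logarithmically at inverse temperature 1, in an external field described by a positive weight $w$. The Boltzmann factor of this state is
\[
\Omega_{L,M}=\prod_{\ell}w(\alpha_\ell)\prod_m w(\beta_m)^2\prod_{j<k}|\alpha_j-\alpha_k|\prod_{m<n}|\beta_m-\beta_n|^4\prod_{\ell,m}|\alpha_\ell-\beta_m|^2 .
\]
The total charge $N=L+2M$ is fixed, while the population vector $(L,M)$ is random. Given a {\em fugacity} $X>0$, the state receives the probability density $X^L\Omega_{L,M}/Z(X)$, where
\[
Z(X)=\sum_{L+2M=N}X^LZ_{L,M},\qquad Z_{L,M}=\frac1{L!\,M!}\int_{\R^L}\int_{\R^M}\Omega_{L,M}\,d\boldsymbol\beta\,d\boldsymbol\alpha .
\]
We write $R_{\ell,m}$ for the joint intensity of $\ell$ particles of charge 1 and $m$ particles of charge 2. In particular, $R_{1,0}$ and $R_{0,1}$ are the mean densities of the two species.

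This ensemble was introduced by Rider, Sinclair and Xu \cite{RSX}, who showed that it is a Pfaffian point process. It becomes an orthogonal ($\beta=1$) ensemble as $X\to\infty$ and, for even $N$, a symplectic ($\beta=4$) ensemble as $X\to0$. Their limit theorems rest on skew-orthogonal polynomials that can be written down for the harmonic potential. Our aim is to treat general potentials, where no such formulas are available.

\section{Statement of results}

Except in Theorem~\ref{thm:LY} and Section~\ref{sec:pf}, we take $w=e^{-NV/2}$ and assume that
\[
V'\text{ is locally H\"older continuous of some order }\gamma\in(0,1],\qquad
\liminf_{|x|\to\infty}\frac{V(x)}{\log x^2}>1 .
\]
The fugacity $X=X(N)$ is any positive sequence, and $N$ may be even or odd.

Let $\mu$ be the probability measure minimizing $-\iint\log|x-y|\,d\mu\,d\mu+\int V\,d\mu$. Let $S$ be its support and $U(z)=\int\log|z-y|\,d\mu(y)$. After adding a constant to $V$, the function $\zeta=V/2-U$ is non-negative on $\R$ and vanishes on $S$. By Lemma~\ref{lem:eq} below, $\mu$ has a continuous density $\rho$. We set
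\[
\cB=\{\rho>0\},\qquad\Sigma=\{\zeta=0\},
\]
and call $\cB$ the {\em bulk}. The results are expressed through
\begin{equation}\label{eq:n}
n_1(x)=\frac X\pi\arctan\frac{\pi N\rho(x)}X,\qquad n_2(x)=\frac{N\rho(x)-n_1(x)}2 .
\end{equation}
Global statements about the charge 1 particles use the following condition.
\begin{itemize}
\item[(H)] Either $\liminf X/N>0$, or $X/N^{1-\gamma}\to\infty$ and $\Sigma\setminus\cB$ has Lebesgue measure zero.
\end{itemize}
If $V$ is real analytic then $\gamma=1$ and $\Sigma\setminus\cB$ is finite, so (H) says only that $X\to\infty$.

Dilating the line by $\sqrt N$ shows that the ensemble with weight $e^{-x^2/2}$ and unit fugacity, the main object of \cite{RSX}, is our case $V=x^2$, $X=\sqrt N$. The journal version of \cite{RSX} also considers $X$ proportional to $N$. For these two scalings, Dal Borgo, Hovhannisyan and Rouault \cite{DHR} obtained large deviations and mod-Gaussian convergence for $L$. All of this concerns $V=x^2$. The rotation invariant model on the circle was solved by Forrester \cite{F84}, \cite[\S6.7]{F10}; see also Shum and Sinclair \cite{SS}. Theorem numbers in \cite{RSX} refer to the arXiv version.

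\subsection{Distribution of the population vector}

For the harmonic potential, $Z(X)$ is a Laguerre polynomial in $-X^2$, so its zeros are purely imaginary. This property turns out to hold for every weight.

\begin{thm}\label{thm:LY}
Let $w>0$ be measurable, with $(1+|x|)^{N-1}w$ in $L^1\cap L^2$, and let $J=\lfloor N/2\rfloor$.
\begin{enumerate}
\item There are $\lambda_1,\dots,\lambda_J>0$ such that $Z(X)=Z_{N,0}X^{N-2J}\prod_j(X^2+\lambda_j^2)$. Hence $M$ has the law of a sum of independent Bernoulli variables with means $\lambda_j^2/(X^2+\lambda_j^2)$.
\item If $\phi:\R\to[-1,1]$ is continuous, $Y=\sum_\ell\phi(\alpha_\ell)$ and $0<\epsilon\le1$, then
\[
\Prob\big(|Y-\E Y|\ge\epsilon\,\E L\big)\le2e^{-\epsilon^2\E L/64}.
\]
\item For every bounded interval $I$, the count $L_I=|I\cap\xi_1|$ satisfies
\[
\E L_I\le1+eX|I|,\qquad\E[L_I(L_I-1)]\le CX^2|I|^2,
\]
where $C$ is an absolute constant.
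\end{enumerate}
\end{thm}

\begin{thm}\label{thm:pop}
Under {\rm(H)} we have $\E L\sim\int n_1$, $\E M\sim\int n_2$ and
\[
\Var(L)\sim\sigma_N^2:=\int\Big(n_1(x)-\frac{X^2N\rho(x)}{X^2+\pi^2N^2\rho(x)^2}\Big)dx .
\]
If $X/N^{3/2}\to0$, then $(L-\E L)/\sigma_N$ converges in law to a standard normal variable. If $X/N^{3/2}\to c\in(0,\infty)$, then $M$ converges in law to a Poisson variable with mean $\frac{\pi^2}{6c^2}\int\rho^3$.
\end{thm}

\subsection{Spatial density of the two species}

The following is our main result.

\begin{thm}\label{thm:dens}
As $N\to\infty$:
\begin{enumerate}
\item For every sequence of fugacities, $R_{0,1}/n_2\to1$ uniformly on compact subsets of $\cB$, and $\|R_{0,1}-n_2\|_{L^1}=o(\|n_2\|_{L^1})$.
\item If $X/N^{1-\gamma}\to\infty$, then $R_{1,0}/n_1\to1$ uniformly on compact subsets of $\cB$. Under {\rm(H)}, $\|R_{1,0}-n_1\|_{L^1}=o(\|n_1\|_{L^1})$.
\end{enumerate}
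\end{thm}

When (H) holds and $X=o(N)$, this says that
\[
X^{-1}R_{1,0}\to\tfrac12\mathbf 1_{\cB},\qquad 2N^{-1}R_{0,1}\to\rho\qquad\text{in }L^1(\R).
\]
Thus the charge 1 particles spread uniformly over the bulk whatever the potential. Taking $V=x^2$ and $X=\sqrt N$ recovers \cite[Theorem 2.3]{RSX}, with convergence in total variation in place of weak convergence. If $X/N\to\tau\in(0,\infty)$, the charge 1 profile is $\frac\tau\pi\arctan(\pi\rho/\tau)$. If $X/N\to\infty$, the charge 2 particles are rare and their profile is proportional to $\rho^3$.

By Theorem~\ref{thm:LY}(2), the random measure $L^{-1}\sum\delta_{\alpha_\ell}$ has the same weak limits as $n_1dx/\int n_1$ under (H). The convergence holds in probability, and almost surely if $X/\log N\to\infty$.

The formula for $R_{1,0}$ cannot hold for bounded $X$, because the parity of $L$ is then felt everywhere. For a bulk consisting of one interval we can give the correct formula.

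\begin{thm}\label{thm:bdd}
Suppose that $V\in C^2$, $\cB=(a,b)$ and $\Sigma=[a,b]$, and fix $X$. Along even $N$, the measures $R_{1,0}\,dx$ converge weakly to $\frac X2\tanh\frac{X(b-a)}2\,\mathbf 1_{[a,b]}\,dx$. Along odd $N$ the same holds with $\coth$ in place of $\tanh$.
\end{thm}

\subsection{Local statistics in the bulk}

Formula \eqref{eq:R} below expresses $R_{\ell,m}$ as a Pfaffian built from three functions $\vk,v,u$. Let $R^{X,k}_{\ell,m}$ be the same expression built from
\begin{gather*}
\vk^{X,k}=\frac1{2\pi}\int_0^k\frac{\theta\sin\theta r}{\theta^2+X^2}\,d\theta,\qquad
v^{X,k}=\frac1\pi\int_0^k\frac{X\cos\theta r}{\theta^2+X^2}\,d\theta,\\
u^{X,k}=\frac2\pi\int_0^k\frac{X^2\sin\theta r}{\theta(\theta^2+X^2)}\,d\theta,\qquad r=y-x .
\end{gather*}
At $X=0$ and $X=\infty$ these are understood as limits. Up to normalization, they are the kernels found on the circle in \cite{F10,SS}. Shum and Sinclair \cite{SS} expected them to govern the line as well, and noted that this was open for the harmonic potential.

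\begin{thm}\label{thm:loc}
Fix $\ell,m\ge0$. If $\ell\ge1$, assume that $X/N^{1-\gamma}\to\infty$. Then, with $k=\pi N\rho(x)$,
\[
\frac{\big(R_{\ell,m}-R^{X,k}_{\ell,m}\big)(x+\mathbf s/N;\,x+\mathbf t/N)}{n_1(x)^\ell\,n_2(x)^m}\longrightarrow0,
\]
uniformly for $x$ in compact subsets of $\cB$ and for bounded $\mathbf s\in\R^\ell$, $\mathbf t\in\R^m$.
\end{thm}

Since $X(N)$ may tend to $\infty$ or to $0$ arbitrarily fast, the classical ensembles are included.

\begin{cor}\label{cor:14}
Consider $N$ points with density proportional to $\prod|x_i-x_j|\prod e^{-NV(x_i)/2}$, or $N/2$ points with density proportional to $\prod|x_i-x_j|^4\prod e^{-NV(x_i)}$. At every point of $\cB$, all rescaled correlation functions converge locally uniformly to those of the GOE, respectively the GSE, in the bulk.
\end{cor}

Bulk universality for $\beta=1,4$ was proved for polynomial potentials by Deift and Gioev \cite{DG}, and for analytic multi-cut potentials by Shcherbina \cite{Shc}. Bourgade, Erd\H os and Yau \cite{BEY} treated $C^4$ potentials that are regular and one-cut; see also \cite{Bek,BH}. The last three papers allow other values of $\beta$. To our knowledge Corollary~\ref{cor:14} is new. Its hypotheses are close to those of Levin and Lubinsky \cite{LL} for $\beta=2$.

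We prove Theorem~\ref{thm:loc} by a normal families argument, an approach Lubinsky \cite{Lub} introduced for $\beta=2$. Two further points are needed here. The kernel is bounded a priori, because $u$ is twice a probability. The equations satisfied by its limit points also have spurious oscillating solutions, and these are excluded because they would make a variance negative.

\begin{rem}
We do not treat the edge of the support, or the charge 1 density for bounded $X$ when the bulk has several components. We do not know whether the null set condition in (H) can be removed, or what the best exponent in (H) is when $\gamma<1$.
\end{rem}

\section{The Pfaffian point process}\label{sec:pf}

In this section the weight is arbitrary. From Section~\ref{sec:ker} on it is assumed to be $C^1$.

\subsection{The partition function}

Let $\cH$ be the space of functions $pw$, where $p$ is a real polynomial of degree less than $N$. For $f=pw$ and $g=qw$ set
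\[
A(f,g)=\iint f(x)g(y)\sgn(y-x)\,dx\,dy,\qquad B(f,g)=\int(pq'-p'q)\,w^2\,dx .
\]
For even $N$, Theorem 4.3 of \cite{RSX} states that, in the basis $f_j=x^jw$,
\begin{equation}\label{eq:Z}
Z(X)=\Pf\mathbf C,\qquad\mathbf C=X^2A+B .
\end{equation}
It also states that \eqref{eq:Z} remains true when $w\,dx$ and $w^2dx$ are replaced on both sides by other measures $\nu_1$ and $\nu_2$. Both sides are polynomial in these measures, so signed measures are allowed.

For odd $N$ we use de Bruijn's bordering \cite{dB}. Adjoin a site $+\infty$ with unit $\nu_1$-mass and no $\nu_2$-mass, at which the elements of $\cH$ vanish. Adjoin also a basis vector equal to 1 at $+\infty$ and to 0 on $\R$. Every state of non-zero weight then has a charge 1 particle at $+\infty$, and the proof of \eqref{eq:Z} gives $\Pf\mathbf C=XZ(X)$. With this convention, what follows holds for both parities.

\subsection{The kernel}\label{sec:ker}

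For linear functionals $\eta,\eta'$ put $[\eta,\eta']=\sum_{i,j}\eta(f_i)(\mathbf C^{-\mathsf T})_{ij}\eta'(f_j)$. Wick's formula says that
\[
\Pf\Big(\mathbf C+\sum_{i=1}^n t_i\,\eta_{2i-1}\wedge\eta_{2i}\Big)\Big/\Pf\mathbf C
\]
is affine in each $t_i$, and that its coefficient of $t_1\cdots t_n$ is $\Pf([\eta_i,\eta_j])_{i,j\le2n}$. We apply it to
\[
\delta_x(f)=f(x),\qquad\delta_x'(f)=f'(x),\qquad\sigma_x(f)=\int f(y)\sgn(y-x)\,dy .
\]
For odd $N$, the last integral includes the site $+\infty$. Define
\[
\vk(x,y)=[\delta_x,\delta_y],\qquad v(x,y)=X[\delta_y,\sigma_x],\qquad u(x,y)=X^2[\sigma_x,\sigma_y].
\]
The functions $\vk$ and $u$ are antisymmetric, and $\vk(x,\cdot)$ and $v(x,\cdot)$ belong to $\cH$. Since $\partial_x\sigma_x=-2\delta_x$,
\begin{equation}\label{eq:der}
\partial_yu=2Xv,\qquad\partial_xv=2X\vk .
\end{equation}

As in \cite[Theorem 3.3]{RSX}, the correlation functions are found by adding atoms $a_iw(x_i)$ at $x_i$ to $\nu_1$ and atoms $b_jw(y_j)^2$ at $y_j$ to $\nu_2$, and extracting the coefficient of $\prod a_i\prod b_j$. The atoms add
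\[
X^2\sum_ia_i\,\delta_{x_i}\wedge\sigma_{x_i}+X^2\sum_{i<i'}a_ia_{i'}\sgn(x_{i'}-x_i)\,\delta_{x_i}\wedge\delta_{x_{i'}}+\sum_jb_j\,\delta_{y_j}\wedge\delta'_{y_j}
\]
to $\mathbf C$. In Wick's formula the middle sum acts as an extra pairing $-\sgn(x_{i'}-x_i)$ between $X\sigma_{x_i}$ and $X\sigma_{x_{i'}}$. Therefore
\begin{equation}\label{eq:R}
R_{\ell,m}(\mathbf x;\mathbf y)=X^\ell\Pf\begin{bmatrix}K^{1,1}(x_i,x_{i'})&K^{1,2}(x_i,y_{j'})\\-K^{1,2}(x_{i'},y_j)^{\mathsf T}&K^{2,2}(y_j,y_{j'})\end{bmatrix},
\end{equation}
where, at $(x,y)$,
\begin{gather*}
K^{1,1}=\begin{bmatrix}\vk&v(y,x)\\-v&u-\sgn(y-x)\end{bmatrix},\\
K^{1,2}=\begin{bmatrix}\vk&\vk_y\\-v&-v_y\end{bmatrix},\qquad
K^{2,2}=\begin{bmatrix}\vk&\vk_y\\\vk_x&\vk_{xy}\end{bmatrix}.
\end{gather*}
(The sign of the $\sgn$ term differs from the one printed in the arXiv version of \cite{RSX}; it can be checked on $N=2$.) In particular, $R_{1,0}(x)=Xv(x,x)$ and $R_{0,1}(x)=\vk_y(x,x)$.

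Write $T[H]=H_xH_y-HH_{xy}$, with derivatives taken off the diagonal. By \eqref{eq:der} and \eqref{eq:R},
\begin{equation}\label{eq:T}
R_{2,0}-R_{1,0}\otimes R_{1,0}=\tfrac14T[u-\sgn(y-x)],\qquad R_{0,2}-R_{0,1}\otimes R_{0,1}=T[\vk].
\end{equation}

\subsection{Parity and two linear equations}

Parity variables like those in the next lemma were used for the real Ginibre ensemble by Tribe and Zaboronski \cite{TZ}.

\begin{lemma}\label{lem:par}
For $x<y$ we have $u(x,y)=2\,\Prob(|(x,y)\cap\xi_1|\text{ is odd})$. For all $x,y$,
\begin{equation}\label{eq:dom}
|u|\le2,\qquad X|v(x,y)|\le R_{1,0}(y),\qquad X^2|\vk(x,y)|\le R_{2,0}(x,y).
\end{equation}
For all $f\in\cH$,
\begin{align}
B(f,v(x,\cdot))&=X\int f(y)\big(u(x,y)-\sgn(y-x)\big)\,dy,\label{eq:E1}\\
B(f,\vk(x,\cdot))&=f(x)-X\int f(y)\,v(y,x)\,dy .\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
Put $s(x)=(-1)^{|(-\infty,x)\cap\xi_1|}$. Changing the sign of $\nu_1$ on $(x,y)$ multiplies the weight of a state by $s(x)s(y)$. It also replaces $A$ by $A-\sigma_x\wedge\sigma_y$. By \eqref{eq:Z} and Wick's formula, $\E[s(x)s(y)]=1-u(x,y)$, which is the first claim. The increment of $s$ across an interval is at most twice the number of charge 1 particles in it. Taking difference quotients in one or both variables, and using \eqref{eq:der}, gives \eqref{eq:dom}.

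The vector $g=\sum_{i,j}\eta(f_i)(\mathbf C^{-\mathsf T})_{ij}f_j$ satisfies $\eta'(g)=[\eta,\eta']$ and $X^2A(f,g)+B(f,g)=\eta(f)$. Also $A(f,g)=\int f(y)\sigma_y(g)\,dy$. The choices $\eta=\sigma_x$ and $\eta=\delta_x$ give \eqref{eq:E1} and \eqref{eq:E2}.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:LY}}

\subsubsection{The zeros}

We use a theorem of Purbhoo \cite[Theorem 1.1]{Pur}. If a matrix with $N$ columns has rank $N$ and non-negative maximal minors $\Delta_T$, then
\[
P(\mathbf z)=\sum_{|T|=N}\Delta_T\prod_{i\in T}z_i
\]
does not vanish when all $\im z_i>0$. By homogeneity, it does not vanish when all $\re z_i>0$.

Take distinct sites $x_1,\dots,x_n$, with $n\ge N$, and $y_1,\dots,y_r$. Apply the theorem to the Vandermonde matrix of the points $x_i$, $y_j$, $y_j+\epsilon$, listed in increasing order. We shall treat a charge 2 particle as a dimer on $\{y_j,y_j+\epsilon\}$, in the spirit of Heilmann and Lieb \cite{HL}.

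Suppose that $P_{00}+zP_{10}+z'P_{01}+zz'P_{11}$ has no zero when all of its variables lie in the closed right half-plane. We claim that, for $c>0$, the same is true of $P_{00}+cP_{11}$. Fix the other variables. If $P_{11}=0$, put $z=z'=0$. Otherwise put $z=z'$. The resulting quadratic has both roots in the open left half-plane, so their product $P_{00}/P_{11}$ is not $-c$. This proves the claim.

Starting from $P(\mathbf z+\delta)$, carry out this operation on each pair $y_j,y_j+\epsilon$, with $c=b_j/\epsilon$ and $b_j>0$. Let $\delta\to0$ and then $\epsilon\to0$. The limit is the partition function at unit fugacity for $\nu_1=\sum z_i\delta_{x_i}$ and $\nu_2=\sum b_j\delta_{y_j}$. It is not identically zero, so by Hurwitz's theorem it has no zero with all $\re z_i>0$.

Now approximate $Xw\,dx$ and $w^2dx$ by finitely supported measures. Do this so that the approximants converge weakly after multiplication by $(1+|x|)^{N-1}$ and $(1+|x|)^{2N-2}$, respectively. Multiply the first measure by $e^{t\phi}$, with $\phi$ as in part 2. Hurwitz's theorem gives
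\begin{equation}\label{eq:strip}
\E\,e^{tY}\ne0\qquad\text{for }|\im t|<\pi/2 .
\end{equation}
For $\phi=1$ this says that $Z$ has no zero in the open right half-plane. Since $Z(X)/X^{N-2J}$ is an even polynomial with positive coefficients, part 1 follows.

\subsubsection{Concentration}

By \eqref{eq:strip}, $\log\E e^{tY}$ is analytic on $|t|\le1$. Its real part is at most $\log\E e^L$, which is at most $4\E L$ by part 1. The Borel--Carath\'eodory inequality bounds its Taylor coefficients by $8\E L$. Hence $\log\E e^{t(Y-\E Y)}\le16t^2\E L$ for real $|t|\le\frac12$. Markov's inequality with $t=\pm\epsilon/32$ gives part 2.

\subsubsection{The number of particles in an interval}

First suppose that $N$ is even and that $w$ is supported in $I$, which we center at 0. We show that
\begin{equation}\label{eq:cosh}
Z(X)\le Z(0)\cosh(X|I|).
\end{equation}
The argument uses a positive commutator, as in Mourre theory \cite{Mou}.

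Regard $A$ and $B$ as skew-Hermitian operators $\mathbf A,\mathbf B$ on the complexification of $\cH\subset L^2(I)$. Let $\mathbf Q$ be the compression of multiplication by $x$, so that $\|\mathbf Q\|\le|I|/2$. If $f=pw$ and $\deg p<N-1$, the definition of $B$ gives
\[
\langle f,(\mathbf{BQ}-\mathbf{QB})f\rangle=B(\bar f,xf)-B(x\bar f,f)=2\|f\|^2 .
\]
Take two orthonormal eigenvectors of $\mathbf B$, with eigenvalues $i\theta$ and $i\theta'$. Their span contains a non-zero $f$ of the above kind. Subtracting $i(\theta+\theta')/2$ from $\mathbf B$ does not change the commutator, so $2\le|\theta-\theta'|\,|I|/2$. Thus the eigenvalues are at least $4/|I|$ apart.

The spectrum is symmetric about 0 and $N$ is even. Therefore the $j$th pair of singular values of $\mathbf B^{-1}$ is at most $|I|/(2(2j-1))$. The operator $\mathbf A$ is a compression of the operator with kernel $\sgn(y-x)$ on $I$, whose $j$th pair of singular values is $2|I|/(\pi(2j-1))$. The inequalities of Weyl and Horn \cite[Ch.~II]{GK} now give
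\[
\frac{Z(X)}{Z(0)}=\det(1+X^2\mathbf B^{-1}\mathbf A)^{1/2}\le\prod_{j\ge1}\Big(1+\frac{X^2|I|^2}{\pi(2j-1)^2}\Big)=\cosh\frac{\sqrt\pi X|I|}2 .
\]
This proves \eqref{eq:cosh}.

For a general weight, condition on the particles outside $I$. Those inside form a mixed charge ensemble with the same fugacity and a weight supported in $I$. If their total charge is odd, condition also on the leftmost charge 1 particle in $I$, and absorb it into the weight. The remaining charge 1 particles must lie to its right. This restriction can only decrease the coefficients of the partition function, and it leaves the constant term unchanged. In either case \eqref{eq:cosh} shows that $L'=2\lfloor L_I/2\rfloor$ satisfies
\[
\E\big[e^{L'};L'>0\big]\le\cosh(eX|I|)-1 .
\]
Jensen's inequality gives $\E L'\le eX|I|$. For the second moment, note that $L_I(L_I-1)\le L'(L'+1)$. If $X|I|\le1$, use $L'(L'+1)\le Ce^{L'}\mathbf 1_{L'>0}$. If $X|I|>1$, use $\Prob(L'>s)\le e^{eX|I|-s}$. \qed

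\subsection{Weighted polynomials}

From now on $w=e^{-NV/2}$ and $N$ is large. Constants do not depend on $N$ or $X$. The first lemma uses a well-known identity for $\mu$; compare \cite{DKM}.

\begin{lemma}\label{lem:eq}
The measure $\mu$ has a continuous density $\rho$, the function $U$ is Lipschitz on $\C$, and $\partial_yU(x+iy)\to\pi\rho(x)$ uniformly as $y\downarrow0$. If $V$ is real analytic, then $\Sigma\setminus\cB$ is finite.
\end{lemma}

\begin{proof}
By \cite[Theorem I.1.3]{ST}, $S$ is compact and the stated properties of $\zeta$ hold quasi-everywhere. They hold everywhere once $U$ is known to be continuous.

Let $\cG(z)=\int(z-y)^{-1}d\mu(y)$. Varying $\mu$ along the real and imaginary parts of the vector field $y\mapsto(z-y)^{-1}$ gives $\cG(z)^2=\int V'(y)(z-y)^{-1}d\mu(y)$. With $x=\re z$, this reads
\[
\Big(\cG(z)-\frac{V'(x)}2\Big)^2=\frac{V'(x)^2}4-Q(z),\qquad Q(z)=\int\frac{V'(x)-V'(y)}{z-y}\,d\mu(y).
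\]
Let $G_\epsilon$ be the supremum of $|\cG|$ on $\im z\ge\epsilon$. An interval of length $2r\ge2\epsilon$ has mass at most $2rG_\epsilon$. A dyadic decomposition then gives $|Q(z)|\le CG_\epsilon$ when $\im z\ge\epsilon$ and $z$ is within distance 1 of $S$. Hence $G_\epsilon^2\le C(1+G_\epsilon)$, and $\cG$ is bounded.

It follows that $\mu$ has a bounded density, that $U$ is Lipschitz, and that $Q$ is continuous up to the real axis. Put $q=Q-V'^2/4$ on $\R$. Then $\partial_yU=|\im\cG|\to\sqrt{\max(q,0)}$ uniformly, and this limit is $\pi\rho$. Off $S$ we have $\zeta'^2=-q$. Consequently $q=0$ on $\Sigma\setminus\cB$. If $V$ is analytic then so is $q$, and $\Sigma$ is compact.
\end{proof}

Note that $\zeta(x)\ge c\log|x|$ for large $|x|$. Put $d_a(z)=1+N|z-a|$.

\begin{lemma}\label{lem:bern}
Let $f=pw\in\cH$ and $m\in\{0,2\}$. If $m=2$, assume that $[a,a+1/N]\subset S$. Suppose that either
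\[
|f|\le d_a^m\ \text{ on }S,\qquad\text{or}\qquad N\Big|\int_a^xf\Big|\le d_a(x)^m\ \text{ for all }x\in\R .
\]
Then $|p(z)|+N^{-1}|p'(z)|\le Cd_a(z)^me^{NU(z)}$ on $\C$.
\end{lemma}

\begin{proof}
Assume the first hypothesis. Let $h(z)=N\int_a^{a+1/N}\log(N|z-y|)\,dy$, so that $h=\log d_a+O(1)$. The function $\log|p|-NU-mh$ is subharmonic off $S$, bounded above by a constant on $S$, and tends to $-\infty$ at infinity. The maximum principle gives the bound on $p$. Since $U$ is Lipschitz, Cauchy's estimate on discs of radius $1/N$ gives the bound on $p'$. This part also holds for complex $p$.

Assume the second hypothesis, and let $D=\max_S|f|/d_a^m$ be attained at $x$. By the first part, $|f'|\le CNDd_a(x)^m$ within distance $1/N$ of $x$. So $f$ keeps its sign, and $|f|\ge Dd_a(x)^m/2$, on an interval of length $c/N$ containing $x$. This forces $D\le C$.
\end{proof}

\begin{lemma}\label{lem:cpt}
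Let $x_N\to x_0\in\R$, and let $f_N=p_Nw\in\cH$ satisfy $|p_N|\le Cd_{x_N}^me^{NU}$ on $\C$. Then a subsequence of $f_N(x_N+t/N)$ converges in $C^1_{\rm loc}(\R)$ to an entire function $F$ with
\[
|F(t)|\le C(1+|t|)^me^{\pi\rho(x_0)|\im t|}.
\]
The same holds for functions of two variables that satisfy the product bound, with convergence of $\partial_s^i\partial_t^j$ for $i,j\le1$.
\end{lemma}

\begin{proof}
Consider the entire functions $p_N(x_N+t/N)\,w(x_N)e^{-V'(x_N)t/2}$. Since $U\le V/2$ on $\R$, Lemma~\ref{lem:eq} shows that they satisfy the stated bound up to a factor $1+o(1)$, locally uniformly. Montel's theorem applies. On $\R$ they differ from $f_N(x_N+t/N)$ by a factor that tends to 1 in $C^1_{\rm loc}$.
\end{proof}

By the Paley--Wiener--Schwartz theorem, the spectrum of $F$ (the support of its Fourier transform) lies in $[-\pi\rho(x_0),\pi\rho(x_0)]$. The next lemma says, conversely, that $\cH$ contains good approximations to functions with smaller spectrum. Its proof is an instance of the standard $\bar\partial$ method.

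\begin{lemma}\label{lem:app}
Let $x_0\in\cB$ and $0<b<\pi\rho(x_0)$. There is an interval $I$ centered at $x_0$ with the following property. For each smooth $\chi$ supported in the middle half of $I$, there are $C^1$ functions $\omega_N$ supported in $I$ such that:
\begin{enumerate}
\item $\omega_N\to\chi$ uniformly and $\|\omega_N'\|_\infty\le CN^{1-\gamma}$. If $V\in C^2$, then $\omega_N'\to\chi'$ uniformly.
\item For every entire $\phi$ with $|\phi(z)|\le e^{bN|\im z|}$, there is $f$ in the complexification of $\cH$ such that, for all $g\in\cH$,
\begin{gather*}
\|f-\omega_N\phi\|_{L^1}+\|f-\omega_N\phi\|_\infty\le N^{-10},\\
\Big|B(f,g)+2\int(\omega_N\phi)'g\Big|\le N^{-10}\|g\|_\infty .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=x+iy$. By Lemma~\ref{lem:eq}, we can choose a compact interval $I\subset\cB$ and $\epsilon>0$ so that
\[
U(z)\ge V(x)/2+(b+3\epsilon)|y|\qquad\text{for }x\in I\text{ and small }|y| .
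\]
Put $\delta=\epsilon\gamma/40$ and $y_N=20\log N/(\epsilon N)$. Fix a real even Schwartz function of integral 1 with spectrum in $(-1,1)$, and rescale it to an approximate identity of width $1/(\delta N)$. Let $\chi_N$ be its convolution with $\chi$. Let $V_N$ be its convolution with a compactly supported function that equals $V$ on $I$ and is as smooth as $V$. Both are entire. For $x\in I$ we have
\begin{gather*}
|V_N(x)-V(x)|\le CN^{-1-\gamma},\qquad|V_N'(x)-V'(x)|\le CN^{-\gamma},\\
|V_N''(z)|\le CN^{1-\gamma}e^{\delta N|y|},\qquad|\chi_N(z)|\le Ce^{\delta N|y|}.
\end{gather*}
If $V\in C^2$, the second bound improves to $o(1/N)$. If $x$ stays a fixed distance from the support of $\chi$, the last bound gains a factor $N^{-20}$.

For $|y|\le y_N$ we have $e^{\delta N|y|}\le N^{\gamma/2}$. As $V_N$ is real on $\R$, Taylor's formula gives $N\re V_N(z)=NV(x)+O(1)$. Therefore the entire function $\Psi=\chi_N\phi\,e^{NV_N/2}$ satisfies
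\[
|\Psi|e^{-NU}\le Ce^{-2\epsilon N|y|}\qquad\text{on }I\times[-y_N,y_N].
\]
Moreover, the left side is $O(N^{-20})$ where $|y|\ge y_N/2$, and where $x$ stays a fixed distance from the support of $\chi$.

Let $\theta(z)=\theta_1(x)\theta_2(y/y_N)$ be a smooth cutoff supported in the interior of this rectangle. Take $\theta_1=1$ on the middle three quarters of $I$ and $\theta_2=1$ on $[-\frac12,\frac12]$. Then $|\bar\partial(\theta\Psi)|e^{-NU}\le CN^{-19}$. Set $\omega_N=\theta_1\chi_Ne^{N(V_N-V)/2}$. Part 1 follows from the bounds above, and $\theta\Psi w=\omega_N\phi$ on $\R$.

H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} states that, for subharmonic $\varphi$ on $\C$, the equation $\bar\partial E=G$ has a solution with
\[
\int|E|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|G|^2e^{-\varphi}.
\]
Apply it with $G=\bar\partial(\theta\Psi)$ and $\varphi=2(N-1)U$. Since $e^U\asymp1+|z|$, we obtain
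\[
\big\|Ee^{-NU}/(1+|z|)\big\|_{L^2(\C)}\le CN^{-19}.
\]
The function $p=\theta\Psi-E$ is entire and $\int_{|z|>1}|p|^2|z|^{-2N-2}<\infty$. So $p$ is a polynomial of degree less than $N$. Put $f=pw$.

We claim that
\[
|E(x)|+|E'(x)|\le CN^{-17}(1+|x|)e^{NU(x)},\qquad x\in\R .
\]
If $\theta=1$ on the disc of radius $1/N$ about $x$, then $E$ is holomorphic there and this is Cauchy's estimate. Otherwise $\theta\Psi$ and its gradient are $O(N^{-19}e^{NU(x)})$ on the disc, and we apply Cauchy's estimate to $p$ instead. The claim gives the first bound of part 2, since $we^{NU}=e^{-N\zeta}$. For $g=qw$, an integration by parts gives
\[
B(f,g)=-2\int(\omega_N\phi)'g-\int(Eq'-E'q)\,w^2 .
\]
The claim and Lemma~\ref{lem:bern} bound the last integral by $CN^{-16}\|g\|_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}

It is enough to argue along subsequences. We therefore assume that $x_N\to x_0\in\cB$ and $X/N\to\tau\in[0,\infty]$, and we pass to further subsequences freely. In this subsection $k=\pi\rho(x_0)$, and a tilde denotes the substitution $x=x_N+s/N$, $y=x_N+t/N$. A {\em test function} is a real Schwartz function with spectrum in $(-k,k)$. We always use Lemma~\ref{lem:app} with $\chi=1$ near $x_0$.

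\subsubsection{Excluding oscillations}

\begin{lemma}\label{lem:var}
Suppose that $H,H_s,H_t,H_{st}$ are bounded off the diagonal of $[0,\infty)^2$, and that
\[
H(s,t)=c_0\sgn(t-s)+c\sin k(t-s)+g(t)-g(s)+\varepsilon(s,t).
\]
Here $g$ is a real combination of $\cos kt$ and $\sin kt$, and $\varepsilon,\varepsilon_s,\varepsilon_t,\varepsilon_{st}\to0$ as $\min(s,t,|s-t|)\to\infty$. Suppose also that
\begin{equation}\label{eq:pos}
C\int\psi^2+\iint\psi(s)\psi(t)\,T[H](s,t)\,ds\,dt\ge0
\end{equation}
for all bounded real $\psi$ with compact support in $[0,\infty)$. Then $c=0$ and $g=0$.
\end{lemma}

\begin{proof}
Put $\theta=k(t-s)$. Up to a bounded term that tends to 0 in the stated limit, $T[H]$ equals
\[
-c^2k^2-g'(s)g'(t)-ck\big(g'(s)+g'(t)\big)\cos\theta-ck^2\big(c_0\sgn\theta+g(t)-g(s)\big)\sin\theta .
\]
The mean over $[0,R]^2$ of every term but the first tends to 0. With $\psi=\mathbf 1_{[0,R]}$, the left side of \eqref{eq:pos} is thus $-c^2k^2R^2+o(R^2)$. Hence $c=0$. With $\psi=g'\mathbf 1_{[0,R]}$, it is then $-(\int_0^Rg'^2)^2+o(R^2)$. Hence $g=0$.
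\end{proof}

By \eqref{eq:T}, condition \eqref{eq:pos} says that a linear statistic has non-negative variance. It therefore passes to locally uniform limits of the kernels, provided the limiting density is bounded.

We shall also use the following remark. If an antisymmetric function $h(s,t)$ lies in a finite-dimensional space $\mathcal E$ as a function of $t$ for each $s$, then $h\in\mathcal E\otimes\mathcal E$.

\subsubsection{The limit of $u$}\label{sec:u}

Since $|u|\le2$, we can apply Lemma~\ref{lem:bern} with $m=0$, first to $\partial_yu(x,\cdot)$ and then to $\partial_x\partial_yu(\cdot,y)$. By \eqref{eq:der}, this gives $X|v|\le CN$ and $X^2|\vk|\le CN^2$, together with the corresponding bounds in the complex plane. In particular, for all $x\in\R$,
\begin{equation}\label{eq:glob}
R_{1,0}(x)\le CNe^{-N\zeta(x)},\qquad R_{0,1}(x)\le CN^3X^{-2}e^{-N\zeta(x)} .
\end{equation}
Apply Lemma~\ref{lem:cpt} to $\wt u_{st}$ and $\wt u_t(0,\cdot)$, and integrate. We find that $\wt u$ converges locally uniformly to a function $u^*$, along with its derivatives of order at most 2 in each variable. The function $u^*$ is antisymmetric, and it is bounded together with these derivatives. Each $u^*(s,\cdot)$ has spectrum in $[-k,k]$.

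Let $\psi$ be a test function. Insert in \eqref{eq:E1} the function $f$ that Lemma~\ref{lem:app} associates with $\phi(y)=\psi(N(y-x_N))$, and multiply by $X/N$. Since $\omega_N'/N\to0$, the limit is
\begin{equation}\label{eq:lim}
\int\psi'(t)\,u^*_t(s,t)\,dt=\tau^2\int\psi(t)\big(\sgn(t-s)-u^*(s,t)\big)\,dt .
\end{equation}
For $\tau=\infty$, this means that the integral on the right vanishes.

Suppose that $\tau>0$. The function $u^{\tau,k}$ satisfies \eqref{eq:lim}, as one sees from $\sgn r=\frac2\pi\int_0^\infty\theta^{-1}\sin\theta r\,d\theta$. The symbol $\theta^2+\tau^2$ does not vanish. So the difference $u^*-u^{\tau,k}$, as a function of $t$, is bounded with spectrum in $\{\pm k\}$. It is therefore a combination of $\cos kt$ and $\sin kt$. By antisymmetry,
\[
u^*=u^{\tau,k}+c\sin k(t-s).
\]
As $|t-s|\to\infty$, the function $u^{\tau,k}-\sgn(t-s)$ and its derivatives tend to 0. Lemma~\ref{lem:var}, applied to $H=u^*-\sgn(t-s)$, gives $c=0$.

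Suppose that $\tau=0$. Then $u^*(s,\cdot)$ is bounded with spectrum in $\{0,\pm k\}$, so it is periodic. By Lemma~\ref{lem:par}, it is non-negative for $t>s$ and non-positive for $t<s$. Hence $u^*=0$. In particular, $\wt R_{1,0}/N\to0$ locally uniformly.

\subsubsection{The limit of $\vk$ when $\tau=0$}\label{sec:kappa}

By \eqref{eq:dom} and Theorem~\ref{thm:LY}(3), every interval $I$ satisfies
\begin{equation}\label{eq:sq}
\iint_{I\times I}|\vk|\le C|I|^2 .
\end{equation}
Thus $N^2|\int_a^x\int_a^y\vk|\le Cd_a(x)^2d_a(y)^2$ for $a=x_N$. Apply Lemma~\ref{lem:bern} with $m=2$ in each variable in turn. This gives $|\vk(x,y)|\le Cd_a(x)^2d_a(y)^2$, its complex extension, and $\|\vk\|_\infty\le CN^4$. By Lemma~\ref{lem:cpt}, $\wt\vk$ converges to a limit $\vk^*$, along with its derivatives of order at most 1 in each variable.

Insert in \eqref{eq:E2} the same $f$ as before. By \eqref{eq:dom}, the last term is at most $\|f\|_{L^1}R_{1,0}(x)$, which tends to 0. Hence
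\[
-2\int\psi'(t)\,\vk^*(s,t)\,dt=\psi(s).
\]
The function $\vk^{0,k}$ satisfies the same equation. So, with $h=\vk^*-\vk^{0,k}$, the spectrum of $h_t(s,\cdot)$ lies in $\{\pm k\}$. It follows that $h\in\mathcal E\otimes\mathcal E$, where $\mathcal E$ is spanned by $1$, $t^j\cos kt$ and $t^j\sin kt$ for $j\le2$.

By \eqref{eq:sq}, $\iint_{[-R,R]^2}|h|\le CR^2$. A term of positive degree would make this integral grow at least like $R^3$, as one sees by integrating over each period cell. So only $j=0$ occurs, and antisymmetry gives
\[
h=c\sin k(t-s)+g(t)-g(s),
\]
with $g$ as in Lemma~\ref{lem:var}. As $|t-s|\to\infty$, the function $\vk^{0,k}-\frac14\sgn(t-s)$ and its derivatives tend to 0. Lemma~\ref{lem:var}, applied to $H=\vk^*$, gives $\vk^*=\vk^{0,k}$.

\subsubsection{The limit of $v$ when $\tau=0$}

Assume now that $X/N^{1-\gamma}\to\infty$. We show in three steps that $\wt v\to\frac12$ and $\wt v_t\to0$.

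\medskip\noindent{\em Step 1: low frequencies.} Let $a=a_N\to x_0$, let $\psi$ be a test function, and put $\psi_N(y)=N\psi(N(y-a))$. We claim that
\begin{equation}\label{eq:low}
\int\omega_N(y)\,\psi_N(y)\,v(a,y)\,dy\to\frac12\int\psi .
\end{equation}
Let $\Lambda=-\frac1{2X}e^{-X|\cdot|}*\psi_N$, so that $\Lambda''=X^2\Lambda+\psi_N$. The function $\phi=\Lambda'$ satisfies the growth condition of Lemma~\ref{lem:app} up to a constant factor. On $\R$,
\[
|\phi|+X|\Lambda|\le CW,\qquad W(y)=(1+X|y-a|)^{-2}.
\]
By \eqref{eq:dom} and Theorem~\ref{thm:LY}(3), the integrals $X\int W|v(a,\cdot)|$ and $X\int W$ are bounded. Since $X\to\infty$, their parts outside any fixed neighborhood of $x_0$ tend to 0.

Write $v=v(a,\cdot)$ and $G(y)=\sgn(y-a)-u(a,y)$. Equation \eqref{eq:E1} and Lemma~\ref{lem:app} give
\[
2\int\omega_N'\phi\,v+2\int\omega_N\psi_Nv+2X^2\int\omega_N\Lambda v=X\int\omega_N\Lambda'G+o(1).
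\]
The first term is $O(N^{1-\gamma}/X)=o(1)$. In the last two integrals, $\omega_N$ may be replaced by 1 at a cost of $o(1)$. Since $G'=2\delta_a-2Xv$, we have
\[
X\int\Lambda'G=-2X\Lambda(a)+2X^2\int\Lambda v .
\]
Therefore $\int\omega_N\psi_Nv=-X\Lambda(a)+o(1)$. This proves \eqref{eq:low}, because $X/N\to0$.

\medskip\noindent{\em Step 2: a bound.} By \eqref{eq:der} and Section~\ref{sec:kappa}, which applies to any sequence of centers tending to $x_0$,
\begin{equation}\label{eq:flat}
v(x,y)-v(x',y)=O(X/N)\qquad\text{for }x,x',y=a_N+O(1/N).
\end{equation}
The same bound holds for $N^{-1}v_y$.

Let $D_N$ be the maximum of $v(y,y)/d_{x_N}(y)^2$ over $y\in\R$, and let it be attained at $a_N$. Suppose that $D_N\to\infty$. Then $v(a_N,a_N)\to\infty$, and \eqref{eq:glob} forces $a_N\to x_0$. By \eqref{eq:dom}, the functions
\[
t\mapsto v(a_N,a_N+t/N)\big/v(a_N,a_N)
\]
are bounded by $(1+|t|)^2$. By Lemmas~\ref{lem:bern} and~\ref{lem:cpt}, they have a continuous limit $F$ with $F(0)=1$. Since $v(y,y)\ge0$, \eqref{eq:flat} gives $F\ge0$. But \eqref{eq:low} gives $\int\psi F=0$, which is impossible for a test function $\psi\ge0$ with $\psi(0)>0$. Hence $D_N$ is bounded.

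It follows that $\wt v(s,t)$ converges, together with its $t$-derivative, to a function $F(t)\ge0$ that does not depend on $s$. By \eqref{eq:low}, the spectrum of $g=F-\frac12$ lies in $\{\pm k\}$. So $g$ is a combination of $\cos kt$ and $\sin kt$ with polynomial coefficients. These coefficients are constant, because $g$ is bounded below.

\medskip\noindent{\em Step 3: conditioning.} Choose $s$ with $F(s)>0$, and condition on a charge 1 particle at $x=x_N+s/N$. The other particles form the ensemble with total charge $N-1$ and weight $|y-x|w(y)$. Their charge 2 correlation functions are $R_{1,m}(x;\cdot)/R_{1,0}(x)$. Taking a Schur complement in \eqref{eq:R} shows that these are the Pfaffians of $K^{2,2}$, with $\vk(y,y')$ replaced by
\[
\vk(y,y')+\frac{\vk(x,y)v(x,y')-\vk(x,y')v(x,y)}{v(x,x)} .
\]
The scaling limit $H$ of this kernel therefore satisfies \eqref{eq:pos}. As $t,t'\to+\infty$,
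\[
H(t,t')=\vk^{0,k}(t,t')+\frac{g(t')-g(t)}{4F(s)}+o(1),
\]
and the same holds for the derivatives. Lemma~\ref{lem:var} gives $g=0$.

\subsubsection{Conclusion}

Let $\Theta=\max(1,X/N)$. In \eqref{eq:R}, multiply each row and column belonging to a functional $\delta$ by $\Theta$, and each one belonging to a functional $\delta'$ by $\Theta/N$. Do the same in the matrix defining $R^{X,\pi N\rho(x_N)}_{\ell,m}$.

The entries of the two matrices are then bounded, and their differences tend to 0. For $\tau>0$ this follows from Section~\ref{sec:u} and \eqref{eq:der}. For $\tau=0$ it follows from the three limits just found, and only the limit of $\vk$ is needed if $\ell=0$. The two correlation functions thus differ by $o\big((X/\Theta)^\ell(N/\Theta^2)^m\big)$. Finally, $n_1(x_N)\asymp X/\Theta$ and $n_2(x_N)\asymp N/\Theta^2$. \qed

\subsection{Proof of Theorem~\ref{thm:dens}}

The pointwise statements are the cases $(\ell,m)=(0,1)$ and $(1,0)$ of Theorem~\ref{thm:loc}. For the statements in $L^1$ we may assume that $X/N\to\tau$.

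Suppose that $\tau>0$. By \eqref{eq:glob}, the functions $R_{1,0}/N$ and $X^2R_{0,1}/N^3$ are dominated by a fixed integrable function. Their limits on $\cB$ are known. If $\rho(x_0)=0$, the compactness argument of Section~\ref{sec:u} still applies, and it shows that $u^*(s,\cdot)$ is a bounded entire function. Since it vanishes at $s$, we get $u^*=0$. So both functions tend to 0 at $x_0$, and dominated convergence finishes this case.

Suppose that $\tau=0$. Then $2R_{0,1}/N\to\rho$ on $\cB$, and $\int2R_{0,1}/N\le1=\int_{\cB}\rho$. Scheff\'e's lemma gives convergence in $L^1$.

For the charge 1 particles, assume (H) and fix $\epsilon>0$. Cover the compact null set $\Sigma\setminus\cB$ by finitely many open intervals of total length at most $\epsilon$, and call their union $O$. By Theorem~\ref{thm:LY}(3),
\[
\limsup X^{-1}\int_OR_{1,0}\le e\epsilon .
\]
On the compact set $\Sigma\setminus O\subset\cB$ we have $R_{1,0}/X\to\frac12$ uniformly. Off $\cB\cup O$ the function $\zeta$ is bounded away from 0, so by \eqref{eq:glob} the mass there tends to 0. Hence $R_{1,0}/X\to\frac12\mathbf 1_{\cB}$ in $L^1$. The function $n_1/X$ has the same limit. \qed

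\subsection{Proof of Theorem~\ref{thm:pop}}

The asymptotics of the means follow from Theorem~\ref{thm:dens}. By Theorem~\ref{thm:LY}(1), the means at fugacity $tX$ are
\[
\E_tL=N-2J+\sum_j\frac{2t^2X^2}{t^2X^2+\lambda_j^2},\qquad\E_tM=\sum_j\frac{\lambda_j^2}{t^2X^2+\lambda_j^2}.
\]
Both are analytic in $\re t>0$. On compact subsets of this half-plane they are bounded by a constant times their values at $t=1$. Also
\[
\Var(L)=\partial_t\E_tL\big|_{t=1}=-2\,\partial_t\E_tM\big|_{t=1}.
\]
Assume that $X/N\to\tau$. For each $t>0$, the sequence $tX$ satisfies (H). Therefore
\begin{align*}
X^{-1}\E_tL&\to\frac t\pi\int_{\cB}\arctan\frac{\pi\rho}{t\tau}\,dx&&\text{if }\tau<\infty,\\
X^2N^{-3}\E_tM&\to\frac{\pi^2}{6t^2}\int\rho^3\,dx&&\text{if }\tau=\infty .
\end{align*}
By Vitali's theorem these limits may be differentiated at $t=1$. In both cases the result is $\Var(L)\sim\sigma_N^2$.

We have $\sigma_N^2\asymp\min(X,N^3/X^2)$. If $X/N^{3/2}\to0$, this tends to infinity, and Lindeberg's theorem applies to the Bernoulli sum $M=(N-L)/2$. If $X/N^{3/2}\to c$, then $\E M$ and $\Var(M)$ have the same limit $\frac{\pi^2}{6c^2}\int\rho^3$. So the sum of the squares of the Bernoulli means tends to 0, and the Poisson limit follows. \qed

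\subsection{Proof of Theorem~\ref{thm:bdd}}

By Theorem~\ref{thm:LY}(3) and \eqref{eq:glob}, we may pass to a subsequence of fixed parity along which $R_{1,0}\,dx$ converges weakly to a measure $\nu$ on $[a,b]$. An increment of $u$ in either variable is at most twice the mass of the interval crossed. So we may also assume that $u$ converges at all pairs of non-atoms of $\nu$, to a function $u^*$ that is continuous at such pairs. For non-atoms $x<y$, Lemma~\ref{lem:par} and Theorem~\ref{thm:LY}(3) give
\begin{equation}\label{eq:nu}
0\le\nu((x,y))-\tfrac12u^*(x,y)\le C(y-x)^2 .
\end{equation}

Use Lemma~\ref{lem:app} in \eqref{eq:E1}, with $\phi=1$ and arbitrary $\chi$. Since $\omega_N\to\chi$ in $C^1$ and $\int|u_y|\,dy$ is bounded, every non-atom $x\in\R$ satisfies
\[
u^*_{yy}=X^2\big(u^*-\sgn(y-x)\big)\qquad\text{on }(a,b),
\]
in the sense of distributions. By antisymmetry there is a constant $c$ such that, on $(a,b)^2$,
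\[
u^*=\sgn(r)(1-\cosh Xr)+c\sinh Xr,\qquad r=y-x .
\]
By \eqref{eq:nu}, $\nu=\frac12cX\,dx$ on $(a,b)$.

Next we show that $\nu(\{b\})=0$. For $z>b$, the function $D(x)=u^*(x,z)-u^*(x,b-)$ does not depend on $z$, and it satisfies $D''=X^2D$ on $(a,b)$. The bound on increments gives $|D|\le2\nu(\{b\})$, and \eqref{eq:nu} gives $D(b-)=2\nu(\{b\})$. By \eqref{eq:sq}, $|D(x)-D(b-)|\le C(b-x)^2$, so $D'(b-)=0$. Thus $D(x)=2\nu(\{b\})\cosh X(b-x)$. This is compatible with the bound on $|D|$ only if $\nu(\{b\})=0$. In the same way, $\nu(\{a\})=0$.

Consequently $u^*(a+,b-)=2\lim\Prob(L\text{ is odd})$, which is 0 for even $N$ and 2 for odd $N$. Solving for $c$ gives $\tanh\frac{X(b-a)}2$ and $\coth\frac{X(b-a)}2$, respectively. \qed

\end{document}
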